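\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1: }}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\perc}{\stackrel{1*}{\longleftrightarrow}\infty}

\begin{document}

\begin{center}
{\bf\Large Non-Coexistence in Planar Dependent Site Percolation\\[1ex]
without Uniqueness or Bounded Energy}\\
\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study positively associated site percolation in the plane, with no
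invariance and no energy condition. Suppose that on the square lattice an
infinite $0$cluster exists almost surely, and let $q$ be the probability that
there are infinitely many. We find a deterministic infinite path along which the
probability of belonging to an infinite $1*$cluster is asymptotically at most
$2\sqrt q-q$. This bound is optimal for every $q$. The case $q=0$ removes two of
the five hypotheses in the non-coexistence theorem of Carstens and weakens two
others. We then extend the result to every connected, locally finite planar
graph. In this form it also contains the theorem of Glazman, Harel and Zelesko
on zero or infinitely many infinite clusters.
\end{abstract}

\bigskip

\section{Introduction}

Assign a random spin, $0$ or $1$, to every node of $\Z^2$. Zeros are connected
through nearest neighbours, and ones through nearest and diagonal neighbours.
The resulting components are called $0$clusters and $1*$clusters, and a path
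that may use diagonal steps is called a $*$path. We write $N$ for the number of
infinite $0$clusters, and $x\perc$ for the event that $x$ lies in an infinite
$1*$cluster. If the ones have a fair chance of reaching infinity from
everywhere, one expects them to leave no room for an infinite $0$cluster. We
determine how far this is forced by the following property alone.

\begin{defi}
A probability measure $\mu$ on $\{0,1\}^V$ is positively associated if
$\mu(A\cap B)\ge\mu(A)\mu(B)$ whenever the events $A$ and $B$ are increasing
for the pointwise order.
\end{defi}

The classical non-coexistence theorems combine positive association with
symmetry. Gandolfi, Keane and Russo \cite{GKR} assumed ergodicity under
translations and invariance under reflections. Zhang's argument, see \cite{Gr},
uses lattice symmetries together with uniqueness of the infinite clusters, which
is usually supplied by \cite{BK}. Sheffield \cite{Sh} showed that, given
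uniqueness, translations are the only symmetries needed; see \cite{DRT} for a
shorter proof. Carstens \cite[Theorem 1]{C} gave up invariance altogether. He
proved that the following five conditions are incompatible:
\begin{itemize}
\item[i)] $\mu$ is positively associated;
\item[ii)] $N=1$ almost surely;
\item[iii)] almost surely, no two distinct $1*$clusters are infinite;
\item[iv)] (bounded energy) the conditional probability of any pattern on $n$
nodes, given all other spins, is at least a constant $c_n>0$;
\item[v)] $\inf_x\mu(x\perc)>0$.
\end{itemize}
Condition iv) is easy to remove, since the one estimate for which it is used in
\cite{C} also follows from i) and v). Conditions ii) and iii), on the other
hand, are at the heart of that proof, which joins distant nodes by $1*$paths and
closes these paths into circuits.

Our first result needs no information on the number of infinite $1*$clusters and
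allows any number of infinite $0$clusters. It is phrased in terms of the
following random set.

\begin{defi}
The hull $H$ is the set of all $x\in\Z^2$ such that every infinite
self-avoiding $*$path starting in $x$ hits an infinite $0$cluster.
\end{defi}

Thus $H$ consists of the infinite $0$clusters and the finite regions they
enclose. It is disjoint from all infinite $1*$clusters.

\begin{thm}\label{square}
Let $\mu$ be a positively associated probability measure on $\{0,1\}^{\Z^2}$
with $\mu(N\ge1)=1$, and put $q:=\mu(N=\infty)$. Then there is a deterministic
infinite self-avoiding nearest-neighbour path $(x_n)_{n\ge1}$ such that
$$
\liminf_{n\to\infty}\mu(x_n\in H)\ge(1-\sqrt q)^2\,.
$$
In particular, $\limsup_{n\to\infty}\mu(x_n\perc)\le2\sqrt q-q$.
\end{thm}

\begin{cor}\label{noncoex}
No positively associated probability measure on $\{0,1\}^{\Z^2}$ satisfies both
$\mu(1\le N<\infty)=1$ and $\inf_x\mu(x\perc)>0$. Under a tail trivial,
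positively associated measure with $\inf_x\mu(x\perc)>0$, either $N=0$ almost
surely or $N=\infty$ almost surely.
\end{cor}

So iii) and iv) can be dropped, and ii) can be relaxed to $1\le N<\infty$.
Moreover, by Theorem \ref{square}, condition v) can be relaxed to the
requirement that $\mu(x\perc)$ does not tend to zero along any infinite
self-avoiding path. Corollary \ref{noncoex} also covers \cite[Theorem 2]{C},
whose hypotheses are shown there to imply v). For a translation-invariant,
positively associated measure with $1\le N<\infty$ almost surely, it excludes
infinite $1*$clusters, which recovers the non-coexistence results of Zhang and
Sheffield for ergodic measures.

A different symmetry-free theorem is due to Glazman, Harel and Zelesko
\cite[Theorem 1]{GHZ}. They consider a tail trivial, positively associated
measure on an arbitrary locally finite planar graph, and assume that the set of
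zeros is stochastically dominated by the set of ones. They conclude that there
are either no or infinitely many infinite $0$clusters. This settled Conjecture 8
of Benjamini and Schramm \cite{BS}. Our second result is a common extension of
their theorem and that of Carstens.

To state it, let $\xi$ be an end of a graph, and call an infinite self-avoiding
path converging to $\xi$ a $\xi$-ray; see Section \ref{notation}. Let $N_\xi$ be
the number of $0$clusters that contain a $\xi$-ray, and let $Z_\xi$ be their
union. The hull $H_\xi$ is the set of nodes $x$ such that every $\xi$-ray
starting in $x$ hits $Z_\xi$. Exchanging the two spin values defines $Z^1_\xi$
and $H^1_\xi$.

\begin{thm}\label{planar}
Let $G=(V,E)$ be an infinite, connected, locally finite planar graph and $\xi$
an end of $G$. Let $\mu$ be a positively associated probability measure on
$\{0,1\}^V$ with $\mu(N_\xi\ge1)=1$, and put $q:=\mu(N_\xi=\infty)$. Then there
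is a deterministic $\xi$-ray $(x_n)_{n\ge1}$ such that
$$
\liminf_{n\to\infty}\mu(x_n\in H_\xi)\ge(1-\sqrt q)^2\,.
$$
\end{thm}

\begin{cor}\label{two}
Let $G$ be as above and let $\mu$ be positively associated. Suppose that the
number of infinite $0$clusters is almost surely finite and non-zero. Then there
are a deterministic end $\xi$ and a deterministic $\xi$-ray $(x_n)_{n\ge1}$ with
$$
\mu(x_n\in H_\xi)\to1\qquad\text{and}\qquad\mu(x_n\in H^1_\xi)\to0\,.
$$
\end{cor}

Stochastic domination gives $\mu(x\in H_\xi)\le\mu(x\in H^1_\xi)$ for all $x$
and $\xi$, which contradicts this conclusion. Under tail triviality the number
of infinite $0$clusters is then almost surely zero or almost surely infinite,
and this is the theorem of \cite{GHZ}.

Our third result shows that the constant in Theorem \ref{square} is optimal, and
that no bound survives once $N=0$ has positive probability, however small.

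\begin{thm}\label{sharp}
Let $u,q\ge0$ with $u+q\le1$. Let $\mathcal M(u,q)$ be the set of positively
associated probability measures on $\{0,1\}^{\Z^2}$ with $\mu(N=0)=u$ and
$\mu(N=\infty)=q$. Then
$$
\sup_{\mu\in\mathcal M(u,q)}\ \inf_{x\in\Z^2}\ \mu(x\perc)=
\begin{cases}
2\sqrt q-q&\text{if }u=0,\\
1&\text{if }u>0.
\end{cases}
$$
\end{thm}

Some other recent results are complementary to ours. Without positive
association, coexistence can occur even under translation invariance and uniform
finite energy \cite{HM}, although there is a non-coexistence theorem in the
half-plane \cite{KK}. For independent percolation, Li \cite{Li} extended the
non-uniqueness result of \cite{GHZ} to parameters above $1/2$ under a
countability condition on the ends.

The proof borrows two ideas. The combination of winding numbers with positive
association comes from \cite{GKR} and \cite{C}. The division of a large boundary
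into arcs by the square-root trick comes from Zhang's argument and from its
symmetry-free version in \cite{GHZ}. The new step is to let the nodes of a
\emph{fixed} circuit determine the arcs, through the medians of their winding
angles. As a result, distant nodes never have to be joined to each other, and
the two spin values never have to be compared.

\section{Notation and basic facts}\label{notation}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph
with a fixed root $o$. We write $d(x)$ for the graph distance from $o$ to $x$,
and $B_k:=\{x:d(x)<k\}$ for $k\ge0$. Components of a set of nodes are those of
the induced subgraph. A ray is an infinite self-avoiding path, and circuits are
always self-avoiding. If an infinite path visits each node only finitely often,
erasing its loops leaves a ray with the same starting node, whose nodes form a
subsequence of the original path.

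Positive association of $\mu$ implies the same inequality for two decreasing
events, and for any finite number of increasing events. It is inherited by the
image of $\mu$ under an increasing map.

\begin{defi}
We call $G$ a triangulation of the plane if it is drawn in $\R^2$ without
crossings, every compact set meets only finitely many edges, and every face is
the interior of a circuit of length three.
\end{defi}

\begin{lem}\label{circuit}
In a triangulation of the plane, every finite connected set $C$ of nodes lies in
the interior of a circuit whose nodes are outside $C$ and adjacent to $C$.
\end{lem}

\pf
Any two triangles with a corner in $C$ are linked by a chain of such triangles
in which consecutive ones share an edge. Their edges therefore form a finite
$2$-connected plane graph, whose unbounded face is bordered by a circuit. Each
node of $C$ is completely surrounded by these triangles, so it lies in the
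interior of the circuit. Each node of the circuit is a corner of one of them, so
it is adjacent to $C$.
\done

\begin{defi}
An end $\xi$ of $G$ is a sequence $V=U_0\supset U_1\supset\cdots$ in which $U_m$
is a component of $V\setminus B_m$. A $\xi$-ray is a ray that has a tail in
every $U_m$.
\end{defi}

We need the following standard form of K\"onig's lemma.

\begin{lem}\label{koenig}
If a connected set $W$ meets every $U_m$, then each node of $W$ is the starting
node of a $\xi$-ray in $W$.
\end{lem}

\pf
Put $W_0:=W$, and suppose that $W_m\subset U_m$ is connected and meets every
$U_l$. The set $W_m\setminus B_{m+1}$ has finitely many components, so one of
them meets every $U_l$. Call it $W_{m+1}$; it is contained in $U_{m+1}$. For
$m=0,1,\ldots$, walk within $W_m$ to a node of $W_{m+1}$. Then erase loops.
\done

In particular, the events $\{x\in Z_\xi\}$ and $\{x\notin H_\xi\}$ are countable
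intersections of connection events, and hence measurable.

\section{Non-coexistence on triangulations and on the square lattice}\label{main}

Until the proof of Theorem \ref{square}, $G$ is a triangulation of the plane and
$\mu$ is a positively associated probability measure on $\{0,1\}^V$. Let $N$ be
the number of infinite $0$clusters and $Z$ their union. Note that $Z$ is a
decreasing function of the configuration. Let $H$ be the set of nodes from which
every ray hits $Z$. We assume that $N\ge1$ almost surely, and we set
\begin{align*}
p(x)&:=\mu(x\notin H)\,,\\
p_k(x)&:=\mu(\text{some ray starting in $x$ avoids }Z\cup B_k)\,,\\
\eps_k&:=\mu(\text{some infinite $0$cluster misses }B_k)\,.
\end{align*}
All infinite $0$clusters meet a common ball if and only if $N<\infty$. Hence
\begin{equation}\label{epsq}
\eps_k\downarrow q:=\mu(N=\infty)\qquad\text{as }k\to\infty\,.
\end{equation}
We also use the continuous increasing bijection of $[0,1]$ given by
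$$
h(a):=2\sqrt a-a=1-(1-\sqrt a)^2\,.
$$

The plan is as follows. Suppose that every node of a circuit $\Gamma$ around $o$
has a fair chance of escaping to infinity without hitting $Z$. First, if
$\Gamma$ is far out, the escape routes may be required to avoid a given ball.
Second, we attach to each node of $\Gamma$ a median of the angles at which its
routes reach a much larger circuit $J$. Third, with probability bounded below,
two neighbours on $\Gamma$ escape on either side of the arc between their
medians, and so cut this arc off from the ball. These arcs cover $J$, and their
number does not depend on $J$. Positive association then makes $Z$ empty with
positive probability, which is a contradiction.

The next three lemmas correspond to these three steps.

\begin{lem}[Detour lemma]\label{detour}
For each $k\ge1$, we have $p(x)-p_k(x)\to0$ as $d(x)\to\infty$.
\end{lem}

\pf
Let $W$ be the union of $B_k$ and of all finite components of
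$V\setminus(Z\cup B_k)$ that are adjacent to $B_k$. This random set is finite.
Let $x\notin H\cup W$. If the component of $x$ in $V\setminus(Z\cup B_k)$ were
finite, it would not be adjacent to $B_k$. It would then be a finite component
of $V\setminus Z$, contrary to $x\notin H$. So it is infinite and contains a ray
starting in $x$. Therefore
$$
0\le p(x)-p_k(x)\le\mu(x\in W)\le\mu(W\not\subset B_{d(x)})\,,
$$
and the right-hand side tends to zero.
\done

\begin{lem}[Median lemma]\label{median}
Let $X$ be a random subset of a fixed finite set of real numbers, and suppose
that $X$ is an increasing function of the configuration. Let $0<a<1$ and
$\mu(X\ne\emptyset)>h(a)$. Then there is a largest $s\in\R$ with
$\mu(X\cap[s,\infty)\ne\emptyset)\ge\sqrt a$, and this $s$ also satisfies
$$
\mu(X\cap(-\infty,s]\ne\emptyset)\ge\sqrt a\,.
$$
\end{lem}

\pf
The map $s\mapsto\mu(X\cap[s,\infty)\ne\emptyset)$ is a left-continuous step
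function that decreases from $\mu(X\ne\emptyset)>h(a)\ge\sqrt a$ to $0$. So the
largest $s$ exists, and $\mu(X\cap(s,\infty)\ne\emptyset)<\sqrt a$. Positive
association for decreasing events gives
$$
(1-\sqrt a)^2>\mu(X=\emptyset)\ge
(1-\sqrt a)\,\mu(X\cap(-\infty,s]=\emptyset)\,.
$$
Dividing by $1-\sqrt a$ completes the proof.
\done

For real numbers $s$ and $t$ in either order, $\langle s,t\rangle$ denotes the
closed interval between them. We identify $\R^2$ with $\mathbb C$.

\begin{lem}[Blocking lemma]\label{block}
Let $\beta$ and $\gamma$ be disjoint curves in the closed unit disc. Suppose that
$\beta$ runs from $0$ to $e^{i\theta}$ and meets the unit circle only in this
point, and that both endpoints of $\gamma$ lie on the unit circle. If a
continuous determination of the argument along $\gamma$ starts at $s$ and ends at
$t$, then $\theta\notin\langle s,t\rangle$.
\end{lem}

\pf
Extend $\beta$ radially from $e^{i\theta}$ to infinity. Let $\alpha$ be the arc
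of the unit circle from $e^{is}$ to $e^{it}$ that avoids $e^{i\theta}$. The
closed curve formed by $\gamma$ and the reverse of $\alpha$ misses the extended
curve $\beta$, so its winding number around $0$ vanishes. Thus the argument
changes by $t-s$ along $\alpha$ as well. It follows that
$\alpha=\{e^{iv}:v\in\langle s,t\rangle\}$, and this set does not contain
$e^{i\theta}$.
\done

We now carry out the plan. The size of the ball to be avoided is allowed to
depend on the node, which will give us a single path at the end.

\begin{prop}\label{ring}
Let $\kappa:V\to\{1,2,\ldots\}$ satisfy $|\kappa(x)-\kappa(y)|\le1$ for adjacent
$x,y$. Then every circuit $\Gamma$ with $o$ in its interior contains a node $x$
such that
\begin{equation}\label{good}
p_{\kappa(x)}(x)\le h(\eps_{\kappa(x)-1})\,.
\end{equation}
\end{prop}

\pf
Suppose that \eqref{good} fails at all $n$ nodes of $\Gamma$. Since $h$ is
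continuous and $h(1)=1$, there is an $\eta>0$ such that
\begin{equation}\label{slack}
a(x):=\eps_{\kappa(x)-1}+2\eta<1\quad\text{and}\quad
p_{\kappa(x)}(x)>h(a(x))\qquad\text{for all }x\in\Gamma\,.
\end{equation}
Let $r$ be any integer so large that $B_r$ contains $\Gamma$ and all the balls
$B_{\kappa(x)}$, $x\in\Gamma$. We will show that
\begin{equation}\label{goal}
\mu(Z\cap B_r=\emptyset)\ge\eta^n\,.
\end{equation}
As $\eta$ and $n$ do not depend on $r$, this gives $\mu(N=0)\ge\eta^n>0$, contrary
to our assumption.

\smallskip
\emph{The outer circuit.}
For $R\ge r$, let $F$ be the event that any two nodes of $B_r$ in the same
infinite $0$cluster are joined by a path in $Z\cap B_R$. Its probability tends
to one as $R\to\infty$. Fix $R$ with $\mu(F)\ge1-\eta$. By Lemma \ref{circuit}
there is a circuit $J$ with $B_R$ in its interior. After applying a
homeomorphism of the plane, we may assume that $J$ is the unit circle and that
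$o=0$.

By a \emph{crossing} we mean a self-avoiding path that starts in the interior of
$J$ and ends at its first visit to $J$. There are finitely many crossings. Put
$$
Y:=\{\theta\in\R:\ e^{i\theta}\text{ is the last node of a crossing in $Z$ that
starts in }B_r\}\,.
$$
The set $Y$ is $2\pi$-periodic and is a decreasing function of the
configuration. It is empty if and only if $Z\cap B_r$ is empty.

\smallskip
\emph{The medians.}
List the nodes of $\Gamma$ counterclockwise as an $n$-periodic sequence
$(t_j)_{j\in\Z}$. Let $\varphi_j$ be the value at $t_j$ of a continuous
determination of the argument along this sequence. Since $\Gamma$ winds once
around $0$, we have $\varphi_{j+n}=\varphi_j+2\pi$. Write $k_j:=\kappa(t_j)$ and
$a_j:=a(t_j)$.

Along each crossing that starts in $t_j$ and avoids $Z\cup B_{k_j}$, continue
the argument from the initial value $\varphi_j$. Let $X_j$ be the set of final
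values obtained in this way. It is a subset of a fixed finite set, it is an
increasing function of the configuration, and $X_{j+n}=X_j+2\pi$. Every ray
starting in $t_j$ begins with a crossing, so \eqref{slack} gives
$\mu(X_j\ne\emptyset)>h(a_j)$. Lemma \ref{median} now provides deterministic
numbers $s_j$ with $s_{j+n}=s_j+2\pi$ and
\begin{equation}\label{both}
\mu(X_j\cap[s_j,\infty)\ne\emptyset)\ge\sqrt{a_j}\,,\qquad
\mu(X_j\cap(-\infty,s_j]\ne\emptyset)\ge\sqrt{a_j}\,.
\end{equation}

\smallskip
\emph{Blocking one arc.}
Fix $j$, and put $I_j:=\langle s_{j-1},s_j\rangle$ and $k:=\min\{k_{j-1},k_j\}$.
Let $A_j$ be the event that $I_j\subset\langle s,t\rangle$ for some $s\in X_{j-1}$
and $t\in X_j$. If $s_{j-1}\le s_j$, then $A_j$ occurs whenever $X_{j-1}$ meets
$(-\infty,s_{j-1}]$ and $X_j$ meets $[s_j,\infty)$. If $s_{j-1}>s_j$, it occurs
whenever $X_{j-1}$ meets $[s_{j-1},\infty)$ and $X_j$ meets $(-\infty,s_j]$. In
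both cases, \eqref{both} and positive association yield
\begin{equation}\label{A}
\mu(A_j)\ge\sqrt{a_{j-1}a_j}\ge\min\{a_{j-1},a_j\}\ge\eps_k+2\eta\,.
\end{equation}
The last step uses $k\ge k_{j-1}-1$ and $k\ge k_j-1$, which hold because
$t_{j-1}$ and $t_j$ are adjacent.

Let $F_j$ be the event that $F$ occurs and all infinite $0$clusters meet $B_k$.
Then $\mu(F_j^c)\le\eps_k+\eta$. We claim that $Y\cap I_j=\emptyset$ on
$A_j\cap F_j$.

Take $s$ and $t$ as in the definition of $A_j$. Let $\gamma$ consist of the
crossing that produces $s$, traversed backwards, the edge from $t_{j-1}$ to
$t_j$, and the crossing that produces $t$. The nodes of $\gamma$ avoid
$Z\cup B_k$, and the argument along $\gamma$ runs from $s$ to $t$.

Now let $\theta\in Y$. Some crossing in $Z$ leads from a node $z\in B_r$ to
$e^{i\theta}$. On $F_j$, the cluster of $z$ contains a node $w\in B_k\subset B_r$,
and $w$ is joined to $z$ in $Z\cap B_R$. Moreover, $o$ is joined to $w$ in $B_k$.
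Together these three paths form a curve $\beta$ from $0$ to $e^{i\theta}$. All its
nodes lie in $Z\cup B_k$, and it meets $J$ only in $e^{i\theta}$. The curves
$\beta$ and $\gamma$ have no node in common, so they are disjoint. Lemma
\ref{block} gives $\theta\notin\langle s,t\rangle$, and the claim follows.
Together with \eqref{A}, it shows that
\begin{equation}\label{arc}
\mu(Y\cap I_j=\emptyset)\ge\mu(A_j)-\mu(F_j^c)\ge\eta\,.
\end{equation}

\smallskip
\emph{Blocking all arcs.}
The intervals $I_1,\ldots,I_n$ cover $[s_0,s_n]=[s_0,s_0+2\pi]$. If the periodic
set $Y$ misses all of them, it is empty. The events in \eqref{arc} are
increasing, so $\mu(Y=\emptyset)\ge\eta^n$. This is \eqref{goal}.
\done

\begin{prop}\label{tri}
There is a deterministic ray $(x_n)_{n\ge1}$ in $G$ such that
$$
\liminf_{n\to\infty}\mu(x_n\in H)\ge(1-\sqrt q)^2\,.
$$
\end{prop}

\pf
By Lemma \ref{detour}, there are integers $m_1<m_2<\cdots$ such that
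$p(x)\le p_k(x)+1/k$ whenever $d(x)\ge m_k$. Let $\kappa(x)$ be the largest $k$
with $m_k\le d(x)$, and let $\kappa(x):=1$ if there is none. This function
changes by at most one along an edge.

Let $S$ be the deterministic set of nodes that satisfy \eqref{good}. It contains
$o$, because $p_k(o)=0$ for $k\ge1$. If the component of $o$ in $S$ were finite,
Lemma \ref{circuit} would give a circuit around $o$ that avoids $S$,
contradicting Proposition \ref{ring}. Hence $S$ contains a ray $(x_n)$. Along it
$\kappa(x_n)\to\infty$, and for large $n$
$$
p(x_n)\le h(\eps_{\kappa(x_n)-1})+1/\kappa(x_n)\,.
$$
By \eqref{epsq}, the right-hand side tends to $h(q)=1-(1-\sqrt q)^2$.
\done

\pfof{Theorem \ref{square}}
Place a new node at the centre of each face of $\Z^2$, join it to the four
corners, and give it spin $1$. The resulting graph $G$ is a triangulation of the
plane. The measure is still positively associated, and the $0$clusters are
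unchanged.

Deleting the centres turns a ray of $G$ into a $*$path. Conversely, the diagonal
steps of a $*$path can be routed through centres. So the hull in $G$ agrees on
$\Z^2$ with the hull of the introduction. Furthermore, if a centre lies in the
hull, then so do the four corners of its face, since an escape route from a
corner gives one from the centre.

Take the ray from Proposition \ref{tri}, omitting its first node if that is a
centre. Each centre on it comes between two corners of the same face. Delete the
centre if these corners are adjacent, and otherwise replace it by a third corner.
This gives a path in $\Z^2$ that visits each node finitely often and satisfies
the required bound. Erasing loops makes it self-avoiding.
\done

\pfof{Corollary \ref{noncoex}}
The first statement is the case $q=0$ of Theorem \ref{square}. The second
follows because $\{N=0\}$, $\{1\le N<\infty\}$ and $\{N=\infty\}$ are tail events.
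\done

\section{Arbitrary planar graphs}

We reduce Theorem \ref{planar} to Proposition \ref{tri} in two steps. First we
fill the faces of a graph with one end. Then we dispose of all ends other than
$\xi$. In both steps the new nodes receive spin $1$. We may assume $q<1$, since
otherwise any $\xi$-ray will do.

We use one known fact about drawings: the Freudenthal compactification of a
connected, locally finite planar graph embeds in the sphere. See \cite{RT}, and
\cite[Section 2]{Li} for the statement in this generality. If the graph has only
one end, we may send that end to infinity. This gives a drawing in $\R^2$ in
which every compact set meets finitely many edges.

\begin{lem}\label{oneend}
Theorem \ref{planar} holds if $G$ has only one end.
\end{lem}

\pf
In this case every ray is a $\xi$-ray, and $Z_\xi$ is the union of all infinite
$0$clusters. Draw $G$ as just described. Since $G$ is connected, each face $f$ is
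either a disc bordered by a closed walk $(w_i)$, or a half-plane bordered by a
two-sided infinite walk $(w_i)$.

Inside $f$, draw a circuit or a two-sided infinite path of new nodes $(w_i')$
parallel to the border, and join $w_i'$ to $w_i$ and $w_{i+1}$. Triangulate the
remaining disc or half-plane with further new nodes, using a single one in the
case of a disc. The result is a triangulation $\hat G$ of the plane. The new
nodes in $f$ form a connected set $A_f$, which is finite if and only if $f$ is
bounded. The neighbours of $A_f$ are the nodes on the border of $f$.

Give all new nodes spin $1$, and let $\hat H$ be the hull in $\hat G$. The
$0$clusters are unchanged, and we have the following.
\begin{itemize}
\item[a)] $\hat H\cap V\subset H_\xi$, because rays of $G$ are rays of $\hat G$.
\item[b)] If $f$ is unbounded, then $A_f\cap\hat H=\emptyset$, because $A_f$ is
infinite, connected and free of zeros.
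\item[c)] If $A_f$ meets $\hat H$, then the whole border of $f$ lies in $\hat H$,
because an escape route from the border gives one from every node of $A_f$.
\end{itemize}
Take the ray in $\hat G$ given by Proposition \ref{tri}. By b) and $q<1$, it has
a tail that starts in $V$ and enters no unbounded face. Replace each of its
passages through a set $A_f$ by a path along the border of $f$. The sets $A_f$
involved are finite, and each node borders finitely many faces. So the new path
visits each node finitely often. By a) and c) it satisfies the required bound,
and we erase its loops.
\done

\pfof{Theorem \ref{planar}}
Let $\xi=(U_m)_{m\ge0}$. The layers $\Lambda_m:=U_m\setminus U_{m+1}$ partition
$V$, but they may be infinite. Put $P_m:=\{x\in U_m:d(x)=m\}$, which is a finite
subset of $\Lambda_m$. Every edge between different layers joins $P_m$ to
$P_{m+1}$ for some $m$.

Choose finite sets $K_m$ with $P_m\subset K_m\subset\Lambda_m$, so large that the
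following holds with probability at least $1-2^{-m}$: any two nodes of $P_m$ that
are joined in $Z_\xi\cap\Lambda_m$ are joined in $Z_\xi\cap K_m$. Put
$K:=\bigcup_mK_m$. Apply the Borel--Cantelli lemma, and cut paths into their
pieces in single layers. This shows that almost surely there is an $m_0$ with the
following property:
\begin{equation}\label{reroute}
\text{nodes of }\bigcup_{m\ge m_0}P_m\text{ that are joined in }
Z_\xi\cap U_{m_0}\text{ are joined in }Z_\xi\cap K\,.
\end{equation}

Let $G'$ be obtained from $G$ by contracting each component of $V\setminus K$ to a
single node and merging parallel edges. Let $\pi$ be the quotient map. Each of
these components lies in one layer $\Lambda_m$ and has all its neighbours in
$K_m$. Hence every $\pi(\Lambda_m)$ is finite, and $G'$ is connected and locally
finite. It is planar, being a minor of $G$. It has one end, because each
$\pi(U_m)$ is connected and has finite complement.

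Give spin $0$ to the nodes of $Z_\xi\cap K$ and spin $1$ to all other nodes of
$G'$. This is an increasing function of the original configuration, so its law is
positively associated. Let $N'$ be its number of infinite $0$clusters and $H'$
its hull. We check that, almost surely, $N'\ge1$, and that $N_\xi<\infty$ implies
$N'<\infty$.

A $\xi$-ray in $Z_\xi$ has a tail in $U_{m_0}$, and this tail visits $P_m$ for all
large $m$. By \eqref{reroute}, the nodes it visits in these sets lie in one
component of $Z_\xi\cap K$. Thus $N'\ge1$. Next, every infinite component of
$Z_\xi\cap K$ meets $P_m$ for all large $m$. By \eqref{reroute}, $N'$ is therefore
at most the number of components of $Z_\xi\cap U_{m_0}$. Each of these either
meets $P_{m_0}$ or is a component of $Z_\xi$, so $N'\le|P_{m_0}|+N_\xi$.

Consequently $\mu(N'=\infty)\le q$, and Lemma \ref{oneend} gives a ray $(y_n)$ in
$G'$ with $\liminf_n\mu(y_n\in H')\ge(1-\sqrt q)^2$.

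A $\xi$-ray of $G$ that avoids $Z_\xi$ projects to a path of $G'$ that avoids all
zeros and visits each node finitely often. Hence $\pi(x)\in H'$ implies
$x\in H_\xi$. Finally, lift $(y_n)$ to a ray of $G$ by crossing each contracted
component along a finite self-avoiding path. The lift is a $\xi$-ray, because the
sets $\pi(\Lambda_m)$ are finite, and it satisfies the required bound.
\done

\pfof{Corollary \ref{two}}
For $U\subset V$, let $D(U)$ be the decreasing event that $U$ contains a ray of
zeros. We construct an end $\xi=(U_m)$ with $\mu(D(U_m))=1$ for all $m$, starting
from $U_0=V$. Given $U_m$, let $W_1,\ldots,W_l$ be the components of
$U_m\setminus B_{m+1}$. By positive association,
$$
\prod_{i=1}^l\mu(D(W_i)^c)\le\mu(D(U_m)^c)=0\,.
$$
So some factor vanishes, and we take the corresponding $W_i$ as $U_{m+1}$.

Almost surely, every $U_m$ meets one of the finitely many infinite $0$clusters.
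One of these clusters therefore meets all $U_m$, and it contains a $\xi$-ray by
Lemma \ref{koenig}. Thus $1\le N_\xi<\infty$ almost surely, and Theorem
\ref{planar} gives a $\xi$-ray with $\mu(x_n\in H_\xi)\to1$.

It remains to see that $H_\xi$ and $H^1_\xi$ are disjoint. Let $x\in H_\xi$, and
follow a $\xi$-ray from $x$ until it first hits $Z_\xi\cup Z^1_\xi$. Then continue
towards $\xi$ inside the cluster that was hit, and erase loops. The resulting
$\xi$-ray avoids one of the sets $Z_\xi$ and $Z^1_\xi$. It cannot avoid $Z_\xi$,
so $x\notin H^1_\xi$.
\done

\section{The bound is optimal}

We return to the square lattice. Recall that product measures are positively
associated \cite{H}, and that so is the joint law of two independent, positively
associated families \cite{EPW}.

\medskip
\pfof{Theorem \ref{sharp}}
The upper bounds are given by Theorem \ref{square} for $u=0$ and are trivial for
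$u>0$. For the lower bounds, fix $0<\delta<1$.

Let $u=0$ and $M\in\N$. Let $(\omega_i)_{i\in\Z}$ be independent spins, each equal
to $0$ with probability $\delta$. Independently, define a random sequence
$\zeta\in\{0,1\}^\Z$ as follows:
\begin{itemize}
\item with probability $q$, all its entries are $1$;
\item with probability $(1-\sqrt q)^2$, all its entries are $0$;
\item with probability $2\sqrt q\,(1-\sqrt q)$, it has exactly one zero, at a
uniformly chosen position in $\{1,\ldots,M\}$.
\end{itemize}
We check that the law $P$ of $\zeta$ is positively associated. For any events $A$
and $B$,
$$
P(A\cap B)-P(A)P(B)=P(A\cap B)P(A^c\cap B^c)-P(A\setminus B)P(B\setminus A)\,.
$$
Let $A$ and $B$ be increasing, and different from the empty set and the whole
space. Both contain the all-one sequence and neither contains the all-zero
sequence. So the first product on the right is at least $q(1-\sqrt q)^2$. The
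disjoint events $A\setminus B$ and $B\setminus A$ have total probability at most
$2\sqrt q\,(1-\sqrt q)$. So the second product is at most $q(1-\sqrt q)^2$, as
required.

Give the node $(i,j)$ the spin $\omega_i\zeta_j$. The resulting measure $\mu$ is
positively associated. If $\zeta$ has no zero, then almost surely there are
infinitely many columns of zeros separated by columns of ones, and $N=\infty$.
Otherwise a row of zeros joins all these columns, and $N=1$. Thus
$\mu\in\mathcal M(0,q)$. If $\omega_i=\zeta_j=1$, then $\zeta$ has at most one
zero, so a vertical half-line of ones starts in $(i,j)$. Hence, for every $x$,
$$
\mu(x\perc)\ge(1-\delta)\Bigl(q+2\sqrt q\,(1-\sqrt q)(1-1/M)\Bigr)\,.
$$
The right-hand side tends to $2\sqrt q-q$ as $\delta\to0$ and $M\to\infty$.

Now let $u>0$, so that $q<1$. Choose $M$ so large that
$\delta':=1-(u/(1-q))^{1/M}\le\delta$. Take independent spins $b$ and
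$(\omega_i)_{i\in\Z}$. The probability of the value $0$ is $q$ for $b$, it is
$\delta'$ for $\omega_1,\ldots,\omega_M$, and it is $\delta$ for the other
$\omega_i$. Give the whole column $i$ the spin $\omega_i$ if $1\le i\le M$, and the
spin $\max\{\omega_i,b\}$ otherwise. This measure is positively associated. Up to
null sets, $N=\infty$ if and only if $b=0$, and $N=0$ if and only if
$b=\omega_1=\cdots=\omega_M=1$. These events have probabilities $q$ and
$(1-q)(1-\delta')^M=u$. Every node lies in a column of ones with probability at
least $1-\delta$, and $\delta$ was arbitrary.
\done

Four further examples show that the other features of Theorem \ref{square} and
Corollary \ref{noncoex} cannot be improved either.

\begin{itemize}
\item \emph{Positive association is needed.} Put zeros on one column, chosen
uniformly among $M$ columns, and ones elsewhere. Then $N=1$ and
$\mu(x\perc)\ge1-1/M$ for all $x$.

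\item \emph{Condition iii) does not exclude $N=\infty$.} Fill each half-column
$\{i\}\times\N$ with zeros, independently with probability $\delta\in(0,1)$, and
put ones elsewhere. Then i), iii) and v) hold, and $N=\infty$ almost surely.

\item \emph{The conclusion may hold on nothing more than a path.} Put zeros on a
fixed half-line and ones elsewhere. Then $N=1$, and $\mu(x\perc)=1$ for every $x$
off the half-line.

\item \emph{Convergence in probability cannot be replaced by almost sure
convergence.} Put zeros on the strip $\N\times\{0,1\}$ and ones elsewhere. Then
flip each of the nodes $(2k,0)$ and $(2k,1)$, $k\ge1$, independently with
probability $1/(k+1)$. Almost surely both nodes are flipped for only finitely many
$k$, so $N=1$. The hull is contained in the strip and contains no flipped node. A
deterministic ray that eventually stays in the strip meets every distant column,
so it almost surely hits infinitely many flipped nodes. Hence every deterministic
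ray almost surely has infinitely many nodes outside the hull.
\end{itemize}

\end{document}
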